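\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\med}{\mathsf{med}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\Corrupt}{\mathsf{Corrupt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Query-Optimal Algorithm for Minimum Sum-of-Radii\\
Clustering with Strong and Weak Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum sum of radii (MSR) problem asks for at most $k$ balls of least
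total radius that cover an $n$-point metric space. In the weak-strong oracle
model, all distances are reported for free, but each is replaced by an
adversarial value with probability $\delta<1/2$. Exact distances are known only
among points on which the algorithm has spent a strong query. Friggstad,
Jamshidian and Vakilian recently obtained a polynomial-time
$O(1)$-approximation for MSR in this model with $O(k\log n\log\log n)$ strong
queries.

We give a short proof of their theorem in a stronger form. Our algorithm is
deterministic, needs no bound on the aspect ratio, and makes $O(k\log n)$
strong queries. This matches their lower bound and answers their question
whether the factor $\log\log n$ can be removed.

The queries are chosen by two greedy loops. The first is a farthest-first
traversal in which distance is replaced by radius per queried point. The second
is one scan of the input in a fixed order. The only probability in the analysis
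is two applications of Hoeffding's inequality with a union bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to cluster a set of points is to cover it by a few small balls. The
$k$-center objective judges such a cover by its largest ball alone. The
\emph{minimum sum of radii} problem (MSR) charges for the radius of every ball,
so it keeps tight clusters tight even when another cluster has to be wide. When
all distances are known, MSR has constant-factor approximations in polynomial
time~\cite{CP04,FJ22,BERW24}.

Accurate distances can be expensive, for instance when they come from a large
embedding model, while unreliable ones are cheap. Bateni, Dharangutte, Jayaram
and Wang~\cite{BDJW24} proposed the following model of this situation.

\begin{definition}\label{def:model}
In the \emph{weak-strong oracle model}, an $n$-point metric $(X,d)$ is hidden
from the algorithm, and a parameter $\delta\in(0,\frac12)$ is given.
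\begin{itemize}[leftmargin=*]
\item A \emph{strong query} is made on one point. The algorithm learns $d(x,y)$
once it has made strong queries on both $x$ and $y$.
\item A \emph{weak query} is made on a pair $\{x,y\}$ and reads a fixed value
$\tilde d(x,y)$. Each pair is \emph{corrupted} independently with probability
$\delta$. The value is arbitrary on a corrupted pair, and it equals $d(x,y)$ on
every other pair.
\end{itemize}
Only strong queries are counted.
\end{definition}

Friggstad, Jamshidian and Vakilian~\cite[Theorem~1.2]{FJV26b} gave the first
polynomial-time constant-factor approximation for MSR in this model. It makes
$O(k\log n\log\log n/(\frac12-\delta)^3)$ strong queries, given a polynomial
bound on the aspect ratio. Their algorithm binary searches for the value
$\OPT/k$. For each guess, it samples points from the solutions of a sequence of
packing LPs and rounds the last LP by a primal--dual process. It then repairs
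the assignment, treating small and large clusters separately and drawing new
samples from the large ones. We show that the search, the LPs, the primal--dual
process and both kinds of sampling can be dispensed with.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,\frac12)$, there is a deterministic polynomial-time
algorithm for MSR that makes $O(k\log n/(\frac12-\delta)^3)$ strong queries.
With probability at least $1-1/n$ over the set of corrupted pairs, whatever
values are reported on them, it outputs at most $k$ balls of total radius at
most $164\OPT$ and assigns each point to an output ball containing it.
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{FJV26b}, against the
same adversary and with the same dependence on $\delta$; see
Table~\ref{tab:compare}. For constant $\delta$ and $3\le k\le n/\log^2n$, any
constant-factor approximation that succeeds with high probability needs
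$\Omega(k\log n)$ strong queries~\cite[Theorem~1.3]{FJV26b}. Our query bound is
therefore optimal in this range.

The proof uses two outside results: Hoeffding's inequality, and an
approximation algorithm for MSR with known distances. As in~\cite{FJV26b}, the
latter is applied to the queried points at the very end.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}cllll@{}}
\toprule
Factor & Strong queries & Running time & Aspect ratio & Reference\\
\midrule
$40$ & $2^{O(k\log k)}\log n\log\log n$ & $2^{O(k\log k)}n^{O(1)}$
 & $n^{O(1)}$ & \cite{FJV26a}\\
$270$ & $O(k\log n\log\log n)$ & polynomial & $n^{O(1)}$ & \cite{FJV26b}\\
$164$ & $O(k\log n)$ & polynomial & arbitrary
 & \textbf{Theorem~\ref{thm:main}}\\
\bottomrule
\end{tabular}
\caption{Algorithms for MSR in the weak-strong oracle model, for constant
$\delta$.}
\label{tab:compare}
\end{table}

\subsection{Technical overview}

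The distance from a point to a tight group of $h=\Theta(\log n)$ queried
points, called witnesses, can be estimated by a median of weak distances. It
remains to decide where to query, and to deal with the few points whose medians
are wrong.

\begin{itemize}[leftmargin=*]
\item \emph{Querying by price:}
Share the radius of a ball equally among the queried points inside it. The
price of an unqueried point is the smallest share among balls that appear to
contain it. We always query a point of highest price. An optimum cluster of
radius $\rho$ that has received $t\gg h$ queries offers price $O(\rho/t)$ to
nearly all its points. So after $N=4kh$ queries every price is $O(\OPT/N)$.
Disjoint balls with such shares have total radius $O(\OPT)$, since together
they hold at most $N$ queried points. Prices compare balls of all scales, so
nothing has to be guessed.

\item \emph{Witnesses that the adversary cannot choose:}
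Through the prices, the adversary influences the witnesses, and it can use this
to misplace $O(kh)$ points. But the first few points of a true ball, in the
input order, do not depend on the corruption. There are at most $n^2$ balls, so
all of these sets give correct medians for \emph{all} points, even if $h$ of
their members are left out. We group nearby balls into components, and one scan
of the input collects such a set for every component that needs one.
\end{itemize}

\subsection{Related work}

Bateni et al.~\cite{BDJW24} introduced median estimates in this model and used
them for $k$-center, $k$-median and $k$-means. Pradhan, Bhattacharya and
Jaiswal~\cite{PBJ26} studied the variant in which a strong query reveals one
distance. Friggstad, Jamshidian and Vakilian~\cite{FJV26a} gave a $k$-center
algorithm that, for each guess of the radius, passes over the points once and
freezes a witness set when a cluster has enough queried points. Our scan has
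the same form.

The closest work is~\cite{FJV26b}, and we keep several of its ideas. These are
the nearest-neighbour witness sets and their shifted medians, the union bound
over query sequences in Lemma~\ref{lem:few}, the grouping of balls into
separated components with a check for conflicting estimates, and the
compression step. That paper also exploits the small number of true balls,
through a bound for unions of balls followed by fresh sampling. We prove what
we need of these ideas below. The new ingredients are the price rule and the
use of initial segments of single balls as witnesses.

Farthest-first traversal is due to Gonzalez~\cite{Gon85}, and Addanki, Galhotra
and Saha~\cite{AGS21} adapted it to noisy comparisons. Paying for a ball with
points that were uncovered when they were processed is the principle of the
online and dynamic primal--dual algorithms for sum-of-radii
clustering~\cite{FK14,FHW21}. Those algorithms work with a given or guessed
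opening cost, and~\cite{FHW21} also passes from $O(k)$ balls to $k$ balls with
an offline algorithm. Selecting disjoint balls and tripling their radii is the
Vitali covering argument, used for MSR by Charikar and Panigrahy~\cite{CP04}.
Connected components of balls also appear in~\cite{BERW24}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:corrupt} contains
the two probabilistic lemmas. Sections~\ref{sec:traversal}, \ref{sec:scan}
and~\ref{sec:compression} treat the three steps of the algorithm, and the last
of them proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimum Sum of Radii}

Let $n=|X|\ge2$. For $s\in X$ and $R\ge0$, the \emph{ball} $B(s,R)$ is
$\{x\in X:d(s,x)\le R\}$. Balls always refer to the true metric. A solution
consists of at most $k$ balls and an assignment of each point to one that
contains it. Its cost is the sum of the radii, and $\OPT$ is the least possible
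cost. For the analysis we fix an optimum partition $X_1^*,\dots,X_k^*$, where
parts may be empty, $X_\ell^*$ lies in a ball of radius $\rho_\ell$, and
$\sum_\ell\rho_\ell=\OPT$.

\subsection{Weak-Strong Oracle Models}

The metric and the numbering of its points, which we call the \emph{input
order}, are fixed first. Next the set $\Corrupt$ of corrupted pairs is drawn.
Finally an adversary, who sees all of this, sets $\tilde d$ on $\Corrupt$. We
replace negative weak distances by $0$, which changes only corrupted pairs.
From now on, ``query'' means strong query.

\subsection{Notations}

Put
\[
 \gamma:=\tfrac12-\delta,\qquad
 h:=\left\lceil\frac{10\ln n}{\gamma^2}\right\rceil,\qquad
 H:=\left\lceil\frac h\gamma\right\rceil,\qquad
 N:=4kh .
\]
Note that $H\ge2h$. For a nonempty set $W\subseteq X$ and a point $x\notin W$,
let $\med(x,W)$ be the $\lceil|W|/2\rceil$-th smallest of the values
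$\tilde d(x,w)$ with $w\in W$.

\begin{definition}
A point $x$ is \emph{corrupt for $W$} if $x\notin W$ and at least $|W|/2$ of
the pairs $\{x,w\}$ with $w\in W$ are corrupted.
\end{definition}

An interval that contains more than half of a list of numbers contains its
median. Hence, if $x\notin W$ is not corrupt for $W$, then
\begin{equation}\label{eq:median}
 \min_{w\in W}d(x,w)\le\med(x,W)\le\max_{w\in W}d(x,w).
\end{equation}

\section{The algorithm}\label{sec:algorithm}

If $n\le N$, we query every point and run the offline algorithm of
Theorem~\ref{thm:offline}. So assume $n>N$. The algorithm has three steps, and
each is run once.

\begin{enumerate}[leftmargin=*]
\item \emph{Traversal (Section~\ref{sec:traversal}):}
Query a set $S$ of $N$ points. Find at most $4k$ balls of total radius
$O(\OPT)$ that cover all but $N$ of the other points.
\item \emph{Scanning (Section~\ref{sec:scan}):}
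Go through $X$ in the input order. Each point is either queried or put on the
list of a nearby queried point.
\item \emph{Compression (Section~\ref{sec:compression}):}
Cluster the queried points offline, and enlarge the balls to take in the lists.
\end{enumerate}

\subsection{Uniform control of corrupted estimates}\label{sec:corrupt}

We take medians over two kinds of sets. The traversal uses witness sets, for
which few points are corrupt. The scan builds anchors, for which no point is
corrupt.

\begin{definition}\label{def:witness}
Let $q_1,\dots,q_t$ be distinct points. For $s=q_j$ with $j\ge h$, the
\emph{witness set} $W_s$ consists of the $h$ points of $\{q_1,\dots,q_j\}$
nearest to $s$, with ties broken by index.
\end{definition}

\begin{lemma}\label{lem:few}
With probability at least $1-n^{-2}$, for every sequence of $t\ge h$ distinct
points, fewer than $t$ points outside the sequence are corrupt for at least one
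of its witness sets. In particular, for every set $W$ of size $h$, fewer than
$h$ points are corrupt for $W$.
\end{lemma}

\begin{proof}
Fix a sequence. Together with the metric, it determines at most $n$ witness
sets. By Hoeffding's inequality (Lemma~\ref{lem:hoeffding}), a given point
outside the sequence is corrupt for at least one of them with probability at
most $ne^{-2\gamma^2h}\le n^{-19}$. For distinct outside points these events
depend on disjoint sets of pairs, so they are independent. There are at most
$n^{2t}$ ways to choose the sequence and $t$ outside points. The failure
probability is thus at most $\sum_{t\ge h}n^{2t}n^{-19t}\le n^{-2}$. The last
assertion is the case $t=h$, where the only witness set is the whole sequence.
\end{proof}

\begin{definition}\label{def:anchor}
For a ball $B$, let $P(B)$ be the set of its first $H+h$ points in the input
order, or all of $B$ if it has fewer. An \emph{anchor} is a set of $H$ points
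contained in $P(B)$ for some ball $B$.
\end{definition}

\begin{lemma}\label{lem:anchor}
With probability at least $1-n^{-2}$, no point is corrupt for any anchor.
\end{lemma}

\begin{proof}
Fix a point $x$ and a ball $B$, and let $Z$ count the corrupted pairs between
$x$ and $P(B)\setminus\{x\}$. If $x$ is corrupt for an anchor inside $P(B)$,
then $Z\ge H/2$. Now $Z$ is a sum of at most $2H$ independent indicators. Since
$\delta h\le\gamma H/2$, its mean is at most
$\delta(H+h)\le H/2-\gamma H/2$. Lemma~\ref{lem:hoeffding} gives
\[
 \Pr[Z\ge H/2]\le e^{-\gamma^2H/4}\le e^{-\gamma^2h/2}\le n^{-5}.
\]
Take a union bound over the $n$ points and the at most $n^2$ distinct balls.
\end{proof}

Both events depend only on $\Corrupt$, and they cover every set that the
adversary could lead the algorithm to use as a witness set or an anchor.
\emph{For the rest of the analysis we assume that both events hold.} No further
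probability is involved.

\subsection{Traversal}\label{sec:traversal}

This step queries $N$ points one at a time. Let $S$ be the set queried so far.
The order of the queries defines witness sets as in
Definition~\ref{def:witness}. Each $W_s$ is known as soon as $s$ is queried,
and it never changes. Put $r_s:=\max_{w\in W_s}d(s,w)$.

At the end of the step, let $E$ be the set of points outside $S$ that are
corrupt for some $W_s$. The algorithm does not know $E$, but $|E|<N$ by
Lemma~\ref{lem:few}. We will prove the following.

\begin{lemma}\label{lem:traversal}
The traversal returns $m\le4k$ centres $s_i\in S$, each with a witness set, and
radii $R_i\ge r_{s_i}$, such that
\begin{enumerate}
\item $\sum_iR_i\le12\OPT$; and
\item every point outside $S\cup E$ lies in some ball $B(s_i,3R_i)$.
\end{enumerate}
\end{lemma}

\subsubsection{The traversal procedure}

For $x\notin W_s$, define the estimated distance
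$\md(x,s):=\med(x,W_s)+r_s$. It is always at least $r_s$. Every $w\in W_s$ has
$|d(x,w)-d(x,s)|\le r_s$. So if $x$ is not corrupt for $W_s$,
then~\eqref{eq:median} gives
\begin{equation}\label{eq:md}
 d(x,s)\le\md(x,s)\le d(x,s)+2r_s.
\end{equation}
The \emph{price} of a point $x\notin S$ is
\begin{equation}\label{eq:price}
 \price(x):=\min\left\{\frac{R}{|S\cap B(s,R)|}\;:\;
 s\in S\text{ has a witness set and }R\ge\md(x,s)\right\},
\end{equation}
and it is $+\infty$ while $|S|<h$. For fixed $s$, the minimum is attained at
$R=\md(x,s)$ or at one of the known distances $R=d(s,s')$ with $s'\in S$. Hence
prices can be computed in polynomial time.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Traverse}: querying by price.}\label{alg:traverse}
$S\gets\varnothing$\;
\While{$|S|<N$}{
 Query a point of $X\setminus S$ of highest price and add it to $S$\;
}
For each $x\notin S$, take a pair $(s,R)$ that attains the minimum
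in~\eqref{eq:price}\;
\For{each of these pairs $(s,R)$, from largest to smallest $R$}{
 Select it if $d(s,s')>R+R'$ for all pairs $(s',R')$ selected before\;
}
\KwRet{$S$ and the selected pairs $(s_1,R_1),\dots,(s_m,R_m)$}\;
\end{algorithm}

\subsubsection{Why the prices fall}

\begin{lemma}\label{lem:price}
Let $p$ be the highest price of a point outside $S$ after all $N$ queries. Then
$pN\le12\OPT$.
\end{lemma}

\begin{proof}
When $S$ grows, every pair allowed in~\eqref{eq:price} stays allowed, and its
denominator does not decrease. So prices never rise. A point of final price $p$
was available in every iteration, and therefore each point of $S$ had price at
least $p$ when it was chosen.

Consider an optimum cluster $X_\ell^*$, and let $x_1,\dots,x_t$ be its points
in $S$, in the order they were queried. We claim that
\begin{equation}\label{eq:cluster}
 p\,(t-2h)\le6\rho_\ell.
\end{equation}
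We may assume $t>2h$. The point $s:=x_h$ has a witness set, and
$r_s\le2\rho_\ell$ because $x_1,\dots,x_h$ are within $2\rho_\ell$ of $s$. The
$h$ points $x_{t-h+1},\dots,x_t$ were queried after $s$, so they lie outside
$W_s$. By Lemma~\ref{lem:few}, one of them, say $x$, is not corrupt for $W_s$.
Then $\md(x,s)\le6\rho_\ell$ by~\eqref{eq:md}. When $x$ was chosen, the ball
$B(s,6\rho_\ell)$ already contained the queried points $x_1,\dots,x_{t-h}$. The
price of $x$ at that moment was thus at most $6\rho_\ell/(t-h)$. It was also at
least $p$, and~\eqref{eq:cluster} follows.

Summing~\eqref{eq:cluster} over the $k$ clusters gives $p(N-2kh)\le6\OPT$, and
$N-2kh=N/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:traversal}]
The selected balls $B(s_i,R_i)$ are pairwise disjoint. Every pair allowed
in~\eqref{eq:price} has $R\ge r_s$, so each selected ball contains the $h$
points of $W_{s_i}\subseteq S$. Hence $m\le N/h=4k$. Each selected pair attains
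a price of at most $p$, so disjointness and Lemma~\ref{lem:price} give
\[
 \sum_iR_i\le p\sum_i|S\cap B(s_i,R_i)|\le pN\le12\OPT.
\]
Now let $x\notin S\cup E$, and let $(s,R)$ be the pair taken for $x$.
By~\eqref{eq:md}, $d(x,s)\le\md(x,s)\le R$. Some selected pair, possibly
$(s,R)$ itself, has $R_i\ge R$ and $d(s,s_i)\le R+R_i$. Thus
$d(x,s_i)\le2R+R_i\le3R_i$.
\end{proof}

\subsection{Scanning}\label{sec:scan}

From here on, $S$ is the set returned by the traversal and does not change.
Write $C_i:=B(s_i,3R_i)$. Form a graph on $\{1,\dots,m\}$ by joining $i$ and
$j$ when $d(s_i,s_j)\le5(R_i+R_j)$. For each connected component $J$, put
$R_J:=\sum_{i\in J}R_i$. Then
\begin{equation}\label{eq:diameter}
 d(x,y)\le10R_J\qquad\text{for all }x,y\in\textstyle\bigcup_{i\in J}C_i.
\end{equation}
Indeed, for $x\in C_i$ and $y\in C_j$, go from $x$ to $s_i$, then along a
simple path of the graph to $s_j$, and then to $y$. In the resulting bound on
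$d(x,y)$, each radius on the path has coefficient at most $10$.

The scan handles every point correctly, including the points of $E$.

\begin{lemma}\label{lem:scan}
The scan makes at most $N+4kH$ new queries. It places every point that is still
unqueried on a list $X_J$. Each nonempty list has a queried root $c_J$ with
$X_J\subseteq B(c_J,13R_J)$.
\end{lemma}

\subsubsection{The scanning procedure}

A component $J$ \emph{claims} a point $x\notin S$ if $\md(x,s_i)\le5R_i$ for
some $i\in J$. Every component starts \emph{open}. While it is open, we query
each point that it claims, and each of its balls $C_i$ collects the scanned and
queried points of $C_i$ in a set $T_i$. The component \emph{closes} as soon as
one of these sets has $H$ points. That set is then used to test later points.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Scan}: building the lists.}\label{alg:scan}
Declare all components open, and let all sets $T_i$ and lists $X_J$ be empty\;
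\For{each $x\in X$, in the input order}{
 \eIf{$x\notin S$, no open component claims $x$, and
      $\med(x,T_J)\le10R_J$ for some closed $J$}{
  Add $x$ to $X_J$ for one such $J$\;
 }{
  Query $x$, unless $x\in S$\;
  Add $x$ to $T_i$ for every $i$ in an open component with $x\in C_i$\;
  \For{each open $J$ that contains some $i$ with $|T_i|=H$}{
   Fix one such $i$, set $T_J\gets T_i$ and $c_J\gets s_i$, and close $J$\;
  }
 }
}
\KwRet{the lists $X_J$ and roots $c_J$ of the closed components}\;
\end{algorithm}
\medskip

The condition $x\in C_i$ is tested only for queried points, so it is decided
exactly. The value $\med(x,T_J)$ is defined because $T_J$ consists of points
scanned before $x$.

\subsubsection{Anchors in closed components}

\begin{lemma}\label{lem:closed}
For every closed component $J$, the set $T_J$ is an anchor.
\end{lemma}

\begin{proof}
Let $T_J=T_i$, and let $I$ be the set of points of $C_i$ scanned up to and
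including the iteration in which $J$ closed. Then $I$ is an initial segment of
$C_i$ in the input order, and $T_i\subseteq I$.

A point $y\in I\setminus T_i$ was put on a list while $J$ was open. So
$y\notin S$ and $J$ does not claim $y$, which gives
\[
 \md(y,s_i)>5R_i\ge d(y,s_i)+2r_{s_i}.
\]
By~\eqref{eq:md}, $y$ is corrupt for $W_{s_i}$. There are fewer than $h$ such
points by Lemma~\ref{lem:few}. Hence $|I|<H+h$, and $T_i\subseteq P(C_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
\emph{The lists:}
By construction, every unqueried point is on the list of a closed component.
Let $x\in X_J$. By Lemmas~\ref{lem:anchor} and~\ref{lem:closed}, $x$ is not
corrupt for $T_J$. By~\eqref{eq:median}, some $w\in T_J$ has
$d(x,w)\le\med(x,T_J)\le10R_J$. Since $d(w,c_J)\le3R_J$, we get
$d(x,c_J)\le13R_J$.

\emph{The queries:}
Fewer than $N$ queries go to points of $E$. Let $x\notin S\cup E$ be a point
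that the scan queries. By Lemma~\ref{lem:traversal}, $x\in C_i$ for some $i$.
Let $J$ be the component of $i$. No other component claims $x$: if
$\md(x,s_j)\le5R_j$, then~\eqref{eq:md} gives $d(s_i,s_j)\le3R_i+5R_j$, and so
$j\in J$.

Suppose that $J$ was already closed when $x$ was scanned. Then no open
component claimed $x$. Moreover $T_J$ is an anchor, so
Lemma~\ref{lem:anchor}, \eqref{eq:median} and~\eqref{eq:diameter} give
$\med(x,T_J)\le10R_J$. The scan would then have put $x$ on a list without
querying it. Therefore $J$ was open, and $x$ was added to $T_i$. No set $T_i$
grows beyond $H$ points, so there are at most $mH\le4kH$ such points $x$.
\end{proof}

\subsection{Compression}\label{sec:compression}

The last step is the one in~\cite[Section~3.4]{FJV26b}. It makes no queries,
and it uses the following offline result, whose ratio we have rounded up.

\begin{theorem}[Charikar and Panigrahy~\cite{CP04}]\label{thm:offline}
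Given $k$ and all distances of a finite metric space, one can find in
polynomial time a cover of the space by at most $k$ balls, centred at its
points, whose total radius is at most $4$ times the minimum.
\end{theorem}

\begin{algorithm}[H]
\caption{\textsc{Compress}: passing to $k$ balls.}\label{alg:compress}
Apply Theorem~\ref{thm:offline} to the set $Q$ of all queried points, and
assign each point of $Q$ to a ball that contains it\;
\For{each nonempty list $X_J$}{
 Assign the points of $X_J$ to the ball of $c_J$, and add $13R_J$ to its
 radius\;
}
\KwRet{the balls and the assignment}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The events of Lemmas~\ref{lem:few} and~\ref{lem:anchor} both hold with
probability at least $1-2n^{-2}\ge1-1/n$. Assume that they do. By
Lemma~\ref{lem:scan} and the triangle inequality, every point is assigned to
one of at most $k$ balls, and that ball contains it.

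\emph{Cost:}
A nonempty set $Q\cap X_\ell^*$ is covered by the ball of radius $2\rho_\ell$
around any one of its points. So the optimum on $Q$ is at most $2\OPT$, and the
offline balls cost at most $8\OPT$. By Lemma~\ref{lem:traversal}, the final
cost is at most
\[
 8\OPT+13\sum_JR_J=8\OPT+13\sum_iR_i\le(8+13\cdot12)\OPT=164\OPT.
\]

\emph{Queries and time:}
The traversal and the scan together make at most $2N+4kH\le8kH$ queries, and
$8kH=O(k\log n/\gamma^3)$. We let the algorithm abort before it would exceed
$8kH$ queries. This never happens on the two events, and it makes the query
bound hold on every run. Each of the three steps takes polynomial time.
\end{proof}

\section{Conclusion}

Two greedy loops reduce MSR in the weak-strong oracle model to an offline
instance on $O(k\log n)$ points, at the loss of a constant factor. With the
lower bound of~\cite{FJV26b}, this shows that the strong-query complexity of
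high-probability constant-factor approximation is $\Theta(k\log n)$ for
constant $\delta$ and $3\le k\le n/\log^2n$. We have not optimized the factor
$164$. One factor $1/\gamma$ in the query bound pays for the $h$ points that an
anchor may omit, and we do not know whether it is needed.

\section*{AI methodology}

The algorithm, the proofs and the text were produced by Claude (Anthropic).
They have not been refereed or formally verified.

\appendix
\section{Concentration bounds}

Lemmas~\ref{lem:few} and~\ref{lem:anchor} use Hoeffding's
inequality~\cite{Hoe63} in the following form.

\begin{lemma}\label{lem:hoeffding}
If $Z$ is a sum of at most $M$ independent $\{0,1\}$-valued random variables
and $\mathbb E[Z]\le\mu$, then $\Pr[Z\ge\mu+a]\le e^{-2a^2/M}$ for every $a>0$.
\end{lemma}

\end{document}
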